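\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}^2}}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}

\title[Nielsen realization on blow-ups of $K3$]{Homotopy Coherent Nielsen Realization on Blow-ups of the $K3$ Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

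\begin{document}

\begin{abstract}
Lin and Sha proved that the Dehn twist along a $(-2)$-sphere in a $K3$-type $4$-manifold has no homotopy coherent realization. We show that for the $K3$ surface this remains true after any number of blow-ups. The obstruction is a congruence modulo $4$ that comes from families of $SO(3)$ instantons, and it depends on the smooth structure. Together with a Seiberg--Witten argument, it determines which involutions of $H^2(K3\#n\bCP)$ are realizable, smoothly or homotopy coherently, unless the action on the $K3$ lattice is trivial or of Enriques type. We also obstruct Dehn twists on infinitely many minimal non-spin manifolds, and reflections on blow-ups of all spin manifolds with $b_1=0$ and negative signature.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected oriented smooth $4$-manifold and $\Diff(X)$ its group of orientation-preserving diffeomorphisms. The Nielsen realization problem asks whether a finite subgroup $G\subset\pi_0\Diff(X)$ lifts to $\Diff(X)$. Its homotopy coherent version asks only for a smooth $X$-bundle over $BG$ with the prescribed monodromy. For groups of order two, the skeleta of $BG=\RP^\infty$ give intermediate notions \cite{LS}.

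\begin{Definition}
Let $\varphi$ be a mapping class of $X$, or an isometry of $H^2(X;\Z)$, with $\varphi^2=1$. It is \textbf{smoothly realizable} if it is induced by some $g\in\Diff(X)$ with $g^2=\mathrm{id}$. It is \textbf{$N$-realizable}, for $2\le N\le\infty$, if it is the monodromy of a smooth $X$-bundle over $\RP^N$. For $N=\infty$ we say \textbf{homotopy coherently realizable}.
\end{Definition}

By the Borel construction, smooth realizability implies $N$-realizability for all $N$. A mapping class of order two is always $2$-realizable, so $N=3$ is the first level at which it can be obstructed. An obstruction for an isometry applies to every mapping class that induces it.

The basic examples are the Dehn twist $\tau_S$ along a $(-2)$-sphere $S$ and the reflection along a $(-1)$-sphere. Each has order two, is supported near its sphere, and acts on $H^2$ as the reflection in the class of that sphere. Smooth realization fails for $K3$ by Baraglia--Konno \cite{BK1} and Farb--Looijenga \cite{FL}, and the latter authors settled it for all involutions of $K3$. Konno \cite{Ko2} obstructed Dehn twists on spin manifolds of nonzero signature. Non-spin examples are due to Konno--Miyazawa--Taniguchi \cite{KMT} and Arabadji--Baykur \cite{AB}.

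Lin and Sha \cite[Theorem 1.4]{LS} obtained homotopy coherent obstructions. Let $M$ be of $K3$-type, that is, $b_1=0$, $b^+=3$, $b^-=19$, and $M$ has a unique spin$^c$ structure coming from a spin structure. They proved that neither a Dehn twist on $M$ nor the reflection along all exceptional spheres of $M\#n\bCP$ is $3$-realizable.

These results use a spin structure on the manifold or on a finite cover, or else a spin$^c$ structure that the mapping class sends to its conjugate. For the twist along a sphere in $K3$, no such structure survives a blow-up. We treat this case as part of a classification of involutions. Put
\[
X_n=K3\#n\bCP,\qquad H^2(X_n;\Z)=\Lambda\oplus\langle e_1,\dots,e_n\rangle ,
\]
where $\Lambda$ is the $K3$ lattice and the $e_i$ are the exceptional classes. Let $O^+(\Lambda)$ be the group of isometries preserving the orientation of positive $3$-planes. Every diffeomorphism of $X_n$ acts as $\varphi_0\oplus\psi$, with $\varphi_0\in O^+(\Lambda)$ and $\psi$ a signed permutation of the $e_i$ (Lemma \ref{lem:split}). We say that $\varphi_0$ is of \emph{Enriques type} if it is induced by a free holomorphic involution of a $K3$ surface. Our main result is the following.

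\begin{Theorem}\label{thm:main}
Let $n\ge0$ and let $\varphi=\varphi_0\oplus\psi$ be as above, with $\varphi^2=1$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that the $(-1)$-eigenspace of $\varphi_0$ is negative definite or zero. Then $\varphi$ is $3$-realizable if and only if both of the following hold:
\begin{itemize}
\item[(R)] there is no $\delta\in\Lambda$ with $\delta^2=-2$ and $\varphi_0\delta=-\delta$;
\item[(E)] if $\psi e_i=-e_i$ for some $i$, then $\psi e_j=e_j$ for some $j$.
\end{itemize}
If $\varphi_0\ne1$, then smooth, homotopy coherent and $3$-realizability of $\varphi$ are all equivalent.
\item In all other cases $\varphi$ is smoothly realizable, except possibly when $\varphi_0$ is of Enriques type and $\psi e_i=\pm e_i$ for some $i$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:main}
On $X_n$ the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The Dehn twist along a $(-2)$-sphere $S$ with $[S]\in\Lambda$ is not homotopy coherently realizable, and not even $3$-realizable. The same holds for its product with twists and reflections along any further spheres, provided all the spheres are disjoint.
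\item If $[S]\notin\Lambda$, the action of $\tau_S$ on cohomology is $3$-realizable.
\item For $1\le k\le n$, the action on cohomology of the reflection along $k$ exceptional spheres is $3$-realizable if and only if $k<n$.
\end{enumerate}
\end{Corollary}

To our knowledge, the statement about a single twist with $n\geq1$ is new even for smooth realizability. It cannot be proved from the intersection form alone, because the same isometry is induced by a smooth involution in another smooth structure (Remark \ref{rem:top}).

The new ingredient is a congruence from Yang--Mills theory. Let $q_X(v)\in\Z/2$ be the number of instantons in the zero-dimensional moduli space with $w_2=v \bmod 2$ (Definition \ref{def:q}). Let $\beta(\varphi)$ be the largest dimension of a positive definite subspace of the $(-1)$-eigenspace of $\varphi$.

\begin{Theorem}\label{thm:cong}
Let $X$ be simply connected with $b^+\ge3$. Let $\varphi$ be a $3$-realizable involution of $H^2(X;\Z)$ that fixes a class of odd square. If $\varphi v=-v$, the square $v^2$ is even, and $q_X(v)=1$, then
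\[
\beta(\varphi)\equiv v^2\pmod 4 .
\]
\end{Theorem}

The idea of applying Steenrod squares to a parametrized moduli space of odd degree is due to Baraglia--Konno \cite{BK2}, in Seiberg--Witten theory. Our comparison of index bundles adapts Donaldson's method for orienting instanton moduli spaces \cite{Do}.

The congruence also applies to minimal manifolds. Let $Y(k)$ be the simply connected manifold that Fintushel and Stern \cite[\S7]{FS2} obtain from the elliptic surface $E(k)$ by rationally blowing down one configuration $C_{k-2}$.

\begin{Corollary}\label{cor:Y}
Let $k\ge6$ and $k\equiv2\pmod4$. Then $Y(k)$ is non-spin, contains no $(-1)$-sphere, and contains $(-2)$-spheres. The Dehn twist along any $(-2)$-sphere in $Y(k)$ is not $3$-realizable, either on $Y(k)$ or on any blow-up of it.
\end{Corollary}

For reflections, the $K3$-type hypothesis of Lin and Sha can be relaxed a great deal.

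\begin{Theorem}\label{thm:refl}
Let $M$ be a closed spin $4$-manifold with $b_1(M)=0$ and $\sigma(M)<0$, and let $n\ge1$. On $M\#n\bCP$, consider the product of the reflections along all $n$ exceptional spheres with the Dehn twists along a possibly empty family of disjoint $(-2)$-spheres in $M$. This mapping class is not $b^+(M)$-realizable. In particular, it is not homotopy coherently realizable.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:main} falls short of a full classification in two places. If $\varphi_0=1$, $\psi\neq1$ and (E) holds, we realize $\varphi$ over $\RP^3$ but do not decide whether it is realizable over $\RP^\infty$. The exceptional Enriques case in (2) is also left open. Finally, Corollary \ref{cor:main}(1) uses an odd instanton count on $K3$, which we do not know for an arbitrary $K3$-type manifold.
\end{Remark}

Section \ref{sec:inst} reviews instantons in families. Theorem \ref{thm:cong} is proved in Section \ref{sec:obs} and applied to Dehn twists in Section \ref{sec:twist}. Section \ref{sec:refl} gives the Seiberg--Witten obstruction and proves Theorem \ref{thm:refl}. Section \ref{sec:real} constructs the realizations and completes the proof of Theorem \ref{thm:main}.

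Throughout, $\ell$ is the tautological real line bundle on $\RP^N$ and $u=w_1(\ell)$. We identify homology and cohomology of $4$-manifolds by Poincar\'e duality.

\section{Instantons in families}\label{sec:inst}

In this section and the next, $X$ is simply connected and $b^+=b^+(X)\ge3$.

\subsection{Donaldson invariants of degree zero}
Oriented rank three bundles $V\to X$ are classified by $w_2(V)$ and $p_1(V)$. The only constraint is $p_1(V)\equiv v^2\pmod4$, where $v$ is an integral lift of $w_2(V)$ \cite{DW}. The moduli space of anti-self-dual (ASD) connections on $V$ has expected dimension
\begin{equation}\label{eq:dim}
d(V)=-2p_1(V)-3(1+b^+).
\end{equation}

\begin{Definition}\label{def:q}
Suppose that $v\in H^2(X;\Z)$ is not divisible by $2$ and that
\begin{equation}\label{eq:parity}
2v^2+3(1+b^+)\equiv0\pmod 8 .
\end{equation}
Let $V$ be the bundle with $w_2(V)=v\bmod 2$ and $d(V)=0$. Then $q_X(v)\in\Z/2$ is the number of points of its ASD moduli space for a generic metric. For all other $v$ we set $q_X(v)=0$.
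\end{Definition}

This number is independent of the metric \cite[Chapter 9]{DK}. Note that $q_X(v)=1$ forces $b^+$ to be odd. We use three known facts.

\begin{Proposition}\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item \cite[\S9.1]{DK} If $v\in\Lambda$ and $v^2\equiv2\pmod4$, then $q_{K3}(v)=1$.
\item \cite[\S9.3]{DK} If $v\in H^2(X;\Z)$, then $q_{X\#\bCP}(v)=q_X(v)$.
\item \cite{KM} Let $X$ have simple type, with Donaldson series $e^{Q/2}\sum a_re^{K_r}$, where $Q$ is the intersection form. The basic classes $K_r$ are characteristic. For $v$ as in \eqref{eq:parity} and not divisible by $2$, the signed count of the zero-dimensional moduli space is $\pm\sum(-1)^{(v^2+K_r\cdot v)/2}a_r$.
\end{enumerate}
\end{Proposition}

\subsection{Index bundles}
Let $\pi\colon\X\to B$ be a smooth fibrewise oriented $X$-bundle over a compact base, and let $V\to\X$ be a real vector bundle. After choosing metrics and fibrewise connections, we have operators
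\[
d_A^*\oplus d_A^+\colon\Omega^1(V)\to\Omega^0(V)\oplus\Omega^+(V)
\]
along the fibres. Write $\Ind V\in KO(B)$ for the index of this family. It is additive in $V$, natural under pullback, and satisfies $\Ind(V\otimes\pi^*W)=\Ind V\otimes W$. By the index theorem for real families \cite{AS}, it also satisfies excision. If $V$ is oriented of rank three, the rank of $\Ind V$ is given by \eqref{eq:dim}.

For the trivial line bundle, $\Ind\R=-1-H^+$, where $H^+\to B$ is the bundle of self-dual harmonic forms. Any two maximal positive subbundles of the flat bundle $H^2$ are isomorphic. So if $B=\RP^N$ and the monodromy is $\varphi$, then
\begin{equation}\label{eq:Hplus}
H^+\cong\R^{b^+-\beta}\oplus\ell^{\oplus\beta},\qquad\beta=\beta(\varphi).
\end{equation}

\subsection{Moduli spaces over a surface}
The next statement is the usual construction of parametrized moduli spaces; compare \cite{Ru,Ko1}.

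\begin{Proposition}\label{prop:moduli}
Let $\X\to B$ be a fibrewise oriented $X$-bundle over a closed connected surface. Suppose that $q_X(v)=1$ and that the monodromy fixes $v\bmod2$. Then there are a closed surface $\Sigma$, a map $f\colon\Sigma\to B$ of nonzero mod $2$ degree, and an oriented rank three bundle $\mathcal V\to f^*\X$ such that $w_2(\mathcal V)$ restricts to $v\bmod2$ on the fibres and
\[
T\Sigma=f^*TB+\Ind\mathcal V\quad\text{in }KO(\Sigma).
\]
\end{Proposition}

\begin{proof}
Each fibre $X_b$ carries a bundle $V_b$, unique up to isomorphism, with $w_2=v\bmod 2$ and $d=0$. Choose a generic fibrewise metric. Let $\Sigma$ be the space of pairs $(b,[A])$, where $[A]$ is an ASD connection on $V_b$ modulo all automorphisms of $V_b$.

We consider at the same time all bundles with this $w_2$. None is flat, since $w_2\ne0$ and $\pi_1X=1$. A reducible ASD connection requires a nonzero integral class to be anti-self-dual. This is a condition of codimension $b^+\ge3$ on the metric, so it does not occur in our family. By the generic metrics theorem and Sard--Smale, the parametrized moduli spaces are regular \cite[\S4.3]{DK}. Those of lower energy have dimension $2-8j<0$ and are empty. Uhlenbeck's theorem therefore shows that $\Sigma$ is a closed surface. Counting the preimages of a regular value, we see that the projection $f$ has mod $2$ degree $q_X(v)$.

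Since $X$ is simply connected, an irreducible connection has holonomy $SO(3)$ and hence trivial stabilizer. The locally defined universal bundles thus glue to a bundle $\mathcal V\to f^*\X$. The tangent space of $\Sigma$ is the kernel of a surjection $T_bB\oplus\Omega^1\to\Omega^0\oplus\Omega^+$ extending $d_A^*\oplus d_A^+$. This gives the last formula.
\end{proof}

\section{An obstruction to $3$-realizability}\label{sec:obs}

We will compute the Stiefel--Whitney classes of $\Ind\mathcal V$ by replacing $\mathcal V$ with a reducible bundle that extends over $\RP^3$.

\subsection{Comparison of index bundles}
In this subsection $b^+$ is odd, and $v\in H^2(X;\Z)$ is a class such that
\begin{equation}\label{eq:hyp}
v^2\text{ is even},\qquad v\not\equiv w_2(X)\pmod 2.
\end{equation}
Call a bundle on $X$, or on a family with fibre $X$, \emph{of type $v$} if it is oriented of rank three and its $w_2$ restricts to $v\bmod2$ on a fibre.

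The first lemma is known \cite{AMR}, and we recall the proof.

\begin{Lemma}\label{lem:conn}
If $P\to X$ is of type $v$, then its group $\Aut P$ of oriented isometries is connected.
\end{Lemma}

\begin{proof}
Since $\pi_1X=1$, every automorphism lifts to a section of the associated bundle of groups $SU(2)$. This is the unit sphere bundle of $\R\oplus P$. By the Pontryagin--Thom construction, homotopy classes of sections correspond to cobordism classes of closed $1$-manifolds $C\subset X$ with an isomorphism between the normal bundle and $P|_C$.

The isomorphism orients $C$, and $C$ bounds a connected oriented surface $F\subset X\times[0,1]$. The obstruction to extending the isomorphism over $F$ is a relative class $w_2\in H^2(F,\partial F;\Z/2)=\Z/2$. Tubing $F$ to a closed surface in the class $y$ changes it by $(w_2(X)+v)\cdot y$. By \eqref{eq:hyp} we can make it vanish.
\end{proof}

\begin{Lemma}\label{lem:S2}
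If $V\to X\times S^2$ is of type $v$, then $w(\Ind V)=1$ in $H^*(S^2;\Z/2)$.
\end{Lemma}

\begin{proof}
As $X$ is simply connected and $b^+$ is odd, $X$ has an almost complex structure \cite[\S1.4]{GS}. Let $\kappa$ be its first Chern class. Up to constant factors, the symbol of $d^*\oplus d^+$ is that of the real operator underlying $\bar\partial^*\oplus\bar\partial\colon\Omega^{0,1}\to\Omega^{0,0}\oplus\Omega^{0,2}$. Hence $-\Ind V$ underlies the complex Dolbeault index $I$ of $V\otimes\C$. Rationally, $\mathrm{ch}(V\otimes\C)=3+p_1(V)$ in degrees up to six. The families index theorem gives
\[
\langle c_1(I),[S^2]\rangle=\tfrac12\langle p_1(V)\kappa,[X\times S^2]\rangle .
\]
The class $w_2(V)$ has an integral lift $v+ah$, where $h$ generates $H^2(S^2)$. So $V$ is the adjoint bundle of a $U(2)$-bundle $U$ with $c_1(U)=v+ah$, and $p_1(V)=(v+ah)^2-4c_2(U)$. Therefore
\[
\langle c_1(I),[S^2]\rangle=a\,(v\cdot\kappa)-2\langle c_2(U)\kappa,[X\times S^2]\rangle\equiv a\,v^2\equiv0\pmod2.\qedhere
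\]
\end{proof}

In the next two statements, $\X\to\Sigma$ is a fibrewise oriented $X$-bundle over a closed connected surface, which need not be orientable.

\begin{Lemma}\label{lem:insert}
For every $V\to\X$ of type $v$, there is a bundle $V'$ of type $v$ such that $p_1(V')=p_1(V)-4$ on the fibres and $w(\Ind V')=w(\Ind V)$.
\end{Lemma}

\begin{proof}
Since $X$ is simply connected, $\X\to\Sigma$ has a section $s$. Let $\nu$ be the pullback of the vertical tangent bundle by $s$. Changing $s$ over a disc by $y\in\pi_2X=H_2(X)$ changes $\langle w_2(\nu)+w_2(s^*V),[\Sigma]\rangle$ by $(w_2(X)+v)\cdot y$. So we may assume that $w_2(s^*V)=w_2(\nu)$.

Let $SO(4)$ act on $S^4=\R^4\cup\{\infty\}$. The equivariant bundle $W=\Lambda^-T^*S^4$ carries the standard instanton and has $p_1=-4$. Its fibre $R$ at $\infty$ is one of the representations $\Lambda^\pm\R^4$. Outside the unit ball, $W$ is equivariantly the product bundle with fibre $R$. The bundle $R(\nu)\to\Sigma$ associated with $R$ has $w_2=w_2(\nu)$, so it is isomorphic to $s^*V$.

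Identify a fibrewise tubular neighbourhood of $s$ with the disc bundle of $\nu$. There $V$ is the pullback of $R(\nu)$. Define $V'$ by replacing it with the bundle associated with the restriction of $W$ to the unit ball. On each fibre this preserves $w_2$ and lowers $p_1$ by $4$.

By excision, $\Ind V'-\Ind V$ is associated with the difference of the equivariant indices of $W$ and $S^4\times R$. The second index is $-R$. For $W$ the cokernel vanishes, and the kernel is the tangent space at the centre of the instanton moduli space $SO_0(5,1)/SO(5)$ \cite{AHS}. As a representation of $SO(4)$, this is $\R\oplus\R^4$. Thus
\[
\Ind V'-\Ind V=1+\nu+R(\nu).
\]
Its total Stiefel--Whitney class is $(1+w_2(\nu))^2=1$.
\end{proof}

\begin{Proposition}\label{prop:compare}
Any two bundles $V_0,V_1\to\X$ of type $v$ satisfy $w(\Ind V_0)=w(\Ind V_1)$.
\end{Proposition}

\begin{proof}
Their Pontryagin numbers on a fibre agree modulo $4$. By Lemma \ref{lem:insert} we may assume that they are equal. Then $V_0$ and $V_1$ restrict to the same bundle $P$ on a fibre.

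The fibrewise isomorphisms $V_0\to V_1$ form a bundle over $\Sigma$ with fibre $\Aut P$. By Lemma \ref{lem:conn}, it has a section over the complement of a disc $D$. So $V_1$ is obtained from $V_0$ by regluing along $X\times\partial D$ with a loop $\gamma$ in $\Aut P$.

Let $V_\gamma\to X\times S^2$ be the bundle with clutching function $\gamma$, and let $c\colon\Sigma\to S^2$ collapse the complement of $D$. By excision, $\Ind V_1-\Ind V_0$ is the pullback by $c$ of the reduced part of $\Ind V_\gamma$. Now apply Lemma \ref{lem:S2}.
\end{proof}

\subsection{A reducible bundle over $\RP^3$}
Let $\pi\colon\X\to\RP^3$ be a smooth $X$-bundle with monodromy $\varphi$. Suppose that $\varphi$ fixes a class $x$ of odd square, and that $\varphi v=-v$. Write $\Z_\ell$ for the integers twisted by $\ell$. We have $H^2(\RP^3;\Z_\ell)=0$ and $H^3(\RP^3;\Z_\ell)=\Z/2$, and the generator of the latter group reduces to $u^3$.

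\begin{Lemma}\label{lem:L}
There is a real plane bundle $L\to\X$ with $\det L\cong\pi^*\ell$ whose restriction to a fibre has Euler class $\pm v$.
\end{Lemma}

\begin{proof}
Consider first the mod $2$ Serre spectral sequence. Since $H^1(X)=0$, the class $x$ survives to $E_3^{0,2}$. By the Leibniz rule $d_3(x^2)=0$, and higher differentials vanish for dimension reasons. So the top class $x^2$ of the fibre extends to some $z\in H^4(\X;\Z/2)$. Integration along the fibre gives $\pi_!(z\cdot\pi^*u^3)=u^3$. Hence $\pi^*u^3\ne0$.

Now use $\Z_\ell$ coefficients. The class $v$ lies in $E_2^{0,2}$, and its only possible differential is $d_3v\in H^3(\RP^3;\Z_\ell)$. If this were nonzero, the generator would pull back to zero on $\X$. That would give $\pi^*u^3=0$. So $v$ extends to a class in $H^2(\X;\Z_\ell)$. Such classes are exactly the twisted Euler classes of plane bundles with determinant $\pi^*\ell$.
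\end{proof}

\begin{Lemma}\label{lem:index}
The oriented rank three bundle $V_0=\pi^*\ell\oplus L$ satisfies
\[
w(\Ind V_0)=(1+u)^r,\qquad r=\beta(\varphi)-v^2-2(1+b^+).
\]
\end{Lemma}

\begin{proof}
Let $\C_\ell=\R\oplus\ell$ be the bundle of algebras over $\RP^3$ in which the unit vectors of $\ell$ square to $-1$. Rotation through a right angle makes $L$ a module over $\pi^*\C_\ell$. For a metric connection on $L$, the operators defining $\Ind L$ are $\C_\ell$-linear. So $\Ind L$ is a difference of two bundles of $\C_\ell$-modules.

Every such bundle over $\RP^3$ is free. Indeed, a nowhere zero section spans a free summand. Such a section exists for dimension reasons if the real rank is at least four. It exists in real rank two because the Euler class lies in $H^2(\RP^3;\Z_\ell)=0$. Hence $\Ind L=k(1+\ell)$ for some integer $k$.

On a fibre, $V_0$ is $\R\oplus L$ and has $p_1=v^2$. By \eqref{eq:dim}, $2k-(1+b^+)=-2v^2-3(1+b^+)$, so $k=-v^2-(1+b^+)$. By \eqref{eq:Hplus},
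\[
\Ind(\pi^*\ell)=-(1+H^+)\otimes\ell=-(1+b^+-\beta)\,\ell-\beta .
\]
The total coefficient of $\ell$ in $\Ind V_0$ is $k-(1+b^+-\beta)=r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cong}}
Let $\X\to\RP^3$ have monodromy $\varphi$, and let $x$ be a fixed class of odd square. Since $q_X(v)=1$, the number $b^+$ is odd. The classes $x$ and $v$ lie in different eigenspaces, so $v\cdot x=0$, whereas $w_2(X)\cdot x=1$. Thus \eqref{eq:hyp} holds.

Apply Proposition \ref{prop:moduli} to the restriction of $\X$ to $\RP^2$. We obtain $f\colon\Sigma\to\RP^2$ and $\mathcal V$. Put $\bar u=f^*u$. Since $f$ has odd degree, $\langle\bar u^2,[\Sigma]\rangle=1$.

Over each component of $\Sigma$, both $\mathcal V$ and the pullback of $V_0$ are of type $v$. Proposition \ref{prop:compare} and Lemma \ref{lem:index} give $w(\Ind\mathcal V)=(1+\bar u)^r$. Since $w(\RP^2)=(1+u)^3$, we obtain
\[
w(\Sigma)=(1+\bar u)^{r+3}.
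\]
On a closed surface, the Wu formulas give $w_1\bar u=\bar u^2$ and $w_2=w_1^2$. Evaluate both on $[\Sigma]$. The first shows that $r+3$ is odd. The second then shows that $\binom{r+3}{2}$ is odd. Hence $r\equiv0\pmod4$. As $b^+$ is odd, $r\equiv\beta(\varphi)-v^2\pmod4$, and the theorem follows. \qed

\section{Dehn twists along $(-2)$-spheres}\label{sec:twist}

\subsection{Blow-ups of $K3$}
\begin{Lemma}\label{lem:split}
Every diffeomorphism of $X_n$ acts on $H^2$ as $\varphi_0\oplus\psi$, where $\varphi_0\in O^+(\Lambda)$ and $\psi$ is a signed permutation of the $e_i$.
\end{Lemma}

\begin{proof}
It preserves orientation because $\sigma(X_n)\neq0$. By the blow-up formula \cite{FS1}, the Seiberg--Witten basic classes of $X_n$ are the classes $\pm e_1\pm\dots\pm e_n$, and they all have the same nonzero invariant. A diffeomorphism permutes them. So it preserves $\langle e_1,\dots,e_n\rangle$ and its orthogonal complement $\Lambda$. It also preserves the orientation of $H^+$, since otherwise it would change the sign of the invariant. The isometries of $\langle e_1,\dots,e_n\rangle$ are the signed permutations.
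\end{proof}

\begin{Proposition}\label{prop:odd}
In the setting of Theorem \ref{thm:main}(1), suppose that {\rm(R)} fails and that $\psi$ fixes some $e_j$. Then $\varphi$ is not $3$-realizable.
\end{Proposition}

\begin{proof}
Let $\delta\in\Lambda$ satisfy $\delta^2=-2$ and $\varphi\delta=-\delta$. By Proposition \ref{prop:known}(1) and (2), $q_{X_n}(\delta)=1$. The fixed class $e_j$ has odd square, and $\beta(\varphi)=0$. Theorem \ref{thm:cong} would give $0\equiv-2\pmod4$.
\end{proof}

\begin{Remark}\label{rem:top}
Let $n\ge1$ and let $\delta\in\Lambda$ have square $-2$. The manifold $Z=3\CP^2\#(19+n)\bCP$ has the same intersection form as $X_n$. By Wall's transitivity theorem \cite{Wa}, some isometry takes $\delta$ to the difference of two exceptional classes of $Z$, as both vectors are primitive, non-characteristic and of square $-2$. By Freedman \cite{Fr}, this isometry is induced by a homeomorphism.

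The reflection in that difference is smoothly realizable on $Z$. To see this, take an equivariant sum of linear involutions on $3\CP^2\#(17+n)\bCP$, and attach two copies of $\bCP$ at a free orbit. So the reflection in $\delta$ is realized on $X_n$ by a locally linear involution, although Proposition \ref{prop:odd} shows that no smooth bundle over $\RP^3$ realizes it.
\end{Remark}

\subsection{Proof of Corollary \ref{cor:Y}}
Fintushel and Stern show that $E(k)$ contains two disjoint configurations $C_{k-2}$. For even $k$, they also show that $Y(k)$ has Donaldson series
\[
e^{Q/2}\cosh\lambda,\qquad\lambda^2=k-3
\]
\cite[Lemma 7.3 and Proposition 7.4]{FS2}. We have $b^+(Y(k))=2k-1\equiv3\pmod8$. The second configuration survives in $Y(k)$ and contains $(-2)$-spheres. Since $\lambda^2$ is odd, $Y(k)$ is not spin.

Every orientation-preserving diffeomorphism sends $\lambda$ to $\pm\lambda$. Since $\lambda^2>0$, a reflection in a class of negative square cannot send $\lambda$ to $-\lambda$. So $\lambda$ is orthogonal to every $(-1)$-sphere and every $(-2)$-sphere. As $\lambda$ is characteristic, there are no $(-1)$-spheres.

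For a $(-2)$-sphere $S$, the class $v=[S]$ satisfies \eqref{eq:parity}. By Proposition \ref{prop:known}(3) and (2), $q(v)=1$ on $Y(k)$ and on all its blow-ups. The twist $\tau_S$ fixes the odd class $\lambda$, negates $v$, and has $\beta=0$. By Theorem \ref{thm:cong}, it is not $3$-realizable. \qed

\section{Reflections along $(-1)$-spheres}\label{sec:refl}

\subsection{Counting reducible monopoles}
The next proposition is a variant of Baraglia's theorem \cite[Theorem 1.1(1)]{Ba}, in which the spin$^c$ structure is invariant under the monodromy. We combine his argument with charge conjugation, as is done for involutions in \cite{Ka,KMT} and for families in \cite{LS}. Here $X$ need not be simply connected.

\begin{Proposition}\label{prop:SW}
Suppose that $b_1(X)=0$ and $b^+=b^+(X)\ge2$. Let $g$ represent a mapping class of order two with $\beta(g^*)=0$. Suppose that there is a spin$^c$ structure $\s$ with $g^*\s\cong\bar\s$ for which
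\[
d=\tfrac18\big(c_1(\s)^2-\sigma(X)\big)
\]
is positive and odd. Then $[g]$ is not $b^+$-realizable.
\end{Proposition}

\begin{proof}
Suppose that there is a bundle over $B=\RP^{b^+}$ with monodromy $[g]$, and choose a fibrewise metric. Each point $t\in S^{b^+}$ over $b\in B$ determines an isomorphism class $\s_t$ of spin$^c$ structures on $X_b$, and $\s_{-t}=\bar\s_t$. Choose self-dual perturbations $\eta_t$ with $\eta_{-t}=-\eta_t$.

The Seiberg--Witten moduli spaces of $(X_b,\s_t,\eta_t)$ form a compact parametrized moduli space over $S^{b^+}$. No global spin$^c$ structure is needed for this \cite[\S2.2]{Ba}. Charge conjugation acts on it as a free involution covering the antipodal map. Let $\mathcal M\to B$ be the quotient. Locally over $B$, it is an ordinary parametrized moduli space.

There is a reducible solution over $b$ exactly when the self-dual harmonic part of $\eta_t+2\pi c_1(\s_t)$ vanishes, and it is then unique because $b_1=0$. This harmonic part is a section of $H^+\otimes\ell$, which is isomorphic to $\ell^{\oplus b^+}$ by \eqref{eq:Hplus}. We make the section transverse to zero. Since $u^{b^+}\ne0$, the number of reducibles is odd.

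We may also assume that the Dirac operator is surjective at each reducible. Indeed, its complex index $d$ is positive, so its kernel is nonzero. If its cokernel is nonzero too, unique continuation gives a $1$-form whose Clifford action pairs the two nontrivially. A small change of the connection by this form lowers the dimension of the cokernel. Such a change is achieved by adding a term $d^+a$ to the perturbation near that parameter, which does not affect the harmonic part. Finally, a further small perturbation makes the irreducible locus regular.

Near each reducible, $\mathcal M$ is now $\C^d/S^1$. Removing these cones leaves a compact manifold whose boundary is an odd number of copies of $\CP^{d-1}$. This boundary has odd Euler characteristic, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:refl}}
By the theorems of Donaldson and Furuta on spin manifolds, $b^+(M)\ge3$. Let $g$ be the given product. The $(-1)$-eigenspace of $g^*$ is spanned by the spheres, so $\beta(g^*)=0$.

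Let $\s_0$ come from a spin structure on $M$. Let $\s$ be its connected sum with the spin$^c$ structure on $n\bCP$ that has $c_1=3e_1+e_2+\dots+e_n$. Dehn twists preserve spin structures \cite[\S5]{Ko2}, and $\s_0$ is self-conjugate. Hence $g^*\s\cong\bar\s$. Here $d=-\sigma(M)/8-1$, which is positive and odd by Rokhlin's theorem. Proposition \ref{prop:SW} applies. \qed

\begin{Remark}
Theorem \ref{thm:refl} contains the second part of \cite[Theorem 1.4]{LS}. The first part follows from Proposition \ref{prop:SW} with $\s=\s_0+[S]$, for which $d=1$.
\end{Remark}

\subsection{Blow-ups of $K3$}
\begin{Proposition}\label{prop:even}
In the setting of Theorem \ref{thm:main}(1), suppose that $\psi$ fixes no $e_j$ and that {\rm(R)} or {\rm(E)} fails. Then $\varphi$ is not $3$-realizable.
\end{Proposition}

\begin{proof}
Let $c_0$ be the sum of all $e_i$ with $\psi e_i=-e_i$, together with one class $e_i-\psi e_i$ for each pair of indices exchanged by $\psi$. Then $c_0$ is characteristic, $\varphi c_0=-c_0$ and $c_0^2=-n$.

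If (R) fails for $\delta$, put $c=c_0+2\delta$. Otherwise put $c=c_0+2e_i$, where $\psi e_i=-e_i$. In both cases $\varphi c=-c$ and $c^2=-n-8$. As $X_n$ is simply connected, $c$ determines a spin$^c$ structure, and every diffeomorphism inducing $\varphi$ sends it to its conjugate. Since $\sigma(X_n)=-16-n$, we have $d=1$. Apply Proposition \ref{prop:SW} with $b^+=3$.
\end{proof}

\section{Realizable involutions}\label{sec:real}

\subsection{Equivariant blow-ups}
Every signed permutation of the $e_i$ is induced by a diffeomorphism of $X_n$ that acts trivially on $\Lambda$. So $\psi$ matters only up to conjugacy. Its conjugacy class is determined by the numbers of fixed classes $e_i$, negated classes $e_i$, and exchanged pairs.

\begin{Lemma}\label{lem:blow}
Let $g$ be a nontrivial orientation-preserving smooth involution of a closed connected oriented $4$-manifold $M$. Then $g^*\oplus\psi$ is induced by a smooth involution of $M\#n\bCP$ in each of the following cases:
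\begin{enumerate}[label=(\roman*)]
\item $\psi e_i\neq\pm e_i$ for all $i$;
\item $g$ has a fixed point and $\psi$ satisfies {\rm(E)};
\item $g$ has a fixed surface.
\end{enumerate}
Only a small neighbourhood of one fixed point and of finitely many free orbits needs to be modified.
\end{Lemma}

\begin{proof}
We use three operations.

First, attaching two copies of $\bCP$ at a free orbit adds an exchanged pair.

Second, near a fixed point we can choose oriented complex coordinates in which the involution is $\mathrm{diag}(-1,-1)$ or $\mathrm{diag}(1,-1)$. Blowing up adds a fixed class. The new involution has a fixed surface, namely the exceptional sphere or the proper transform of the old fixed surface.

Third, at a point of a fixed surface we can take the equivariant connected sum with complex conjugation on $\bCP$. This adds a negated class and leaves a fixed surface.

In case (i) only the first operation is needed. In case (ii), if there are negated classes, then (E) lets us perform the second operation before the third. In case (iii) all three operations are available from the start.
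\end{proof}

\begin{Lemma}\label{lem:RP3}
If $\psi$ satisfies {\rm(E)}, then $1\oplus\psi$ is $3$-realizable on $X_n$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:blow}(ii) to the involution $x\mapsto-x$ of $S^4=\R^4\cup\{\infty\}$, working away from $\infty$. We obtain an involution of $N=n\bCP$ that induces $\psi$ and has $\infty$ as an isolated fixed point. This point defines a section of $S^3\times_{\Z/2}N\to\RP^3$. Its normal bundle is $\ell^{\oplus4}\cong T\RP^3\oplus\R$, which is trivial. So we can form the fibrewise connected sum with $\RP^3\times K3$ along this section and a constant section. The resulting bundle has monodromy $1\oplus\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\varphi_0\ne1$. The criterion of Farb and Looijenga \cite[Theorem 1.2]{FL}, applied to a group of order two, says the following. If the $(-1)$-eigenspace of $\varphi_0$ is not negative definite, or if it is negative definite and (R) holds, then $\varphi_0$ is induced by a holomorphic involution $g$ of some $K3$ surface.

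(1) Suppose that (R) or (E) fails. If $\psi$ fixes some $e_j$, then it is (R) that fails, and Proposition \ref{prop:odd} applies. Otherwise Proposition \ref{prop:even} applies. In either case $\varphi$ is not $3$-realizable.

Conversely, assume (R) and (E). If $\varphi_0=1$, use Lemma \ref{lem:RP3}. If $\varphi_0\ne1$, then $g$ fixes the holomorphic $2$-form, because the $(-1)$-eigenspace is negative definite. So $g$ has eight fixed points \cite{Ni}. By Lemma \ref{lem:blow}(ii), $\varphi$ is smoothly realizable, and hence $N$-realizable for every $N$.

(2) Now $g$ fixes a K\"ahler class but does not fix a positive $3$-plane pointwise. So it negates the holomorphic $2$-form, and its fixed set is a smooth complex curve or is empty. If it is nonempty, apply Lemma \ref{lem:blow}(iii). If it is empty, then $\varphi_0$ is of Enriques type, and Lemma \ref{lem:blow}(i) covers every $\psi$ that is not excluded in the statement. \qed

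\begin{proof}[Proof of Corollary \ref{cor:main}]
In (1), the $(-1)$-eigenspace is spanned by the disjoint spheres, so it is negative definite, and $[S]$ violates (R).

In (2), Lemma \ref{lem:split} shows that the reflection in $[S]$ preserves $\Lambda$ and its complement. So $[S]$ lies in one of the two, and therefore $[S]=\pm e_i\pm e_j$ with $i\neq j$. Then $\varphi_0=1$ and no exceptional class is negated, so (R) and (E) hold.

In (3), $\varphi_0=1$, and (E) holds exactly when $k<n$.
\end{proof}

\end{document}
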